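# Local limit theorems for return times under optimal mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auer and Zweimüller proved a conditional local limit theorem for consecutive return times to small sets, and verified its hypotheses for cylinder targets of Gibbs–Markov maps. We prove the local limit theorem for $d$ consecutive return times for every stationary process with $\alpha(n)=o(n^{-d})$ or $\phi(n)=o(1/n)$. No Markov structure and no condition on short returns is needed. Both rates are optimal: the theorem fails if $o$ is replaced by $O$. For systems with a Gibbs–Markov first return map we obtain it with no mixing rate. Applications include balls in dispersing billiards and intervals for intermittent maps. For $\psi$-mixing processes we give a relative error bound that is uniform over arbitrarily long return times and allows $d\to\infty$.

## 1. Introduction

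### 1.1. Previous results

Let $T$ be an ergodic measure-preserving map of a standard probability space $(X,\mu)$. Let $\varphi_A(x)=\inf\{k\ge1:T^kx\in A\}$, $T_A=T^{\varphi_A}$ and $\mu_A=\mu(\cdot\mid A)$. We consider targets $A=A_l$ with $0<\mu(A_l)\to0$, and suppress the index $l$.

Exponential limit laws for $\varphi_A$ are known in great generality. They hold for $\psi$- and $\phi$-mixing processes with error terms [GS, AAG], for $\alpha$-mixing processes with no rate [AS], for balls in systems with Young towers [CC, HW], and for intermittent maps [FFTV, Zw]. These results concern distribution functions. They do not determine the probability of an individual return time.

Auer and Zweimüller [AZ] (see also [Au]) studied that local question. They showed that an exponential limit law for $\mu(A)\varphi_A$, with parameter $\theta$, automatically implies a local limit theorem for hitting times, but not for return times. Their main theorem [AZ, Theorem 2.5] gives

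$$\mu_A\big(\varphi_A\circ T_A^{i-1}=k_i,\ 1\le i\le d\big)\sim\theta^{2d}\mu(A)^d e^{-\theta\mu(A)\sum k_i}\tag{1}$$

for fixed $d$ and $k_i\asymp1/\mu(A)$, with versions for hitting times and for the positions of the hits. It assumes that there are families of measures on $A$ which are invariant under the conditioned return map and satisfy the one-step local estimate uniformly. This is verified for mixing Gibbs–Markov maps when $A$ is a cylinder or a union of rank-one cylinders [AZ, Theorems 3.1 and 3.2]. To my knowledge these are the best results on consecutive return times.

Two other results bear on a single return time. When the transfer operator has a spectral gap that survives opening the hole $A$, one can take differences in Keller's spectral formula [Ke]. In extreme value theory, Markovich [Ma] gave geometric-type asymptotics for one interexceedance time under threshold-dependent conditions of $\phi$-mixing type.

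### 1.2. The local limit theorem

Passing to the natural extension, we assume that $T$ is invertible. For an interval $I$ let
$$VI=\{x:T^jx\notin A\text{ for all }j\in I\cap\mathbb Z\}.$$
Put $S(k)=\mu(\varphi_A>k)$ and $s(k)=S(k)-S(k+1)$. By invariance,
$$s(k)=\mu(\varphi_A=k+1)=\mu(A\cap V(0,k])=\mu(V[-k,0)\cap A),\tag{2}$$
so $s$ is nonincreasing. Our time scale is
$$N=\min\{k:S(k)\le 1/e\}.$$
Since $s\le\mu(A)$, we have $S(N)\to1/e$ and $N\ge(1-1/e)/\mu(A)$. In the setting of (1), $1/N\sim\theta\mu(A)$. We also allow $N\mu(A)\to\infty$.

A sequence of nonnegative integers is *short* if it is $o(N)$, and *macroscopic* if it is $\asymp N$. A *cluster* of short length $m$ is an event $E\subset A\cap T^{-m}A$. For $m=0$ it prescribes the position of a hit. In general it can also prescribe a burst of quick returns.

Let $d\ge1$. Given clusters $E_0,\dots,E_d$ of lengths $m_i$ and gaps $k_1,\dots,k_d$, put $t_0=0$, $t_i=t_{i-1}+m_{i-1}+k_i$, and
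$$W=\bigcap_{i=0}^dT^{-t_i}E_i\ \cap\ \bigcap_{i=1}^dV(t_i-k_i,t_i).$$
Thus $W$ says that the clusters occur in order, separated by return times exactly $k_1,\dots,k_d$. Define
$$P_i(h)=V[-h,0)\cap E_i\cap V(m_i,m_i+h],$$
omitting the first factor if $i=0$ and the last if $i=d$.

We call this the *return version*, and set $\nu=d+1$. In the *hitting version*, $E_0$ is instead an arbitrary initial event such as $X$, with $m_0=0$ and $\nu=d$.

**Definition.** LLT($d$) holds if $S(\lfloor tN\rfloor)\to e^{-t}$ for all $t>0$ and, for all macroscopic gaps,
$$\mu(W)=e^{-\sum k_i/N}\prod_{i=0}^d\mu(P_i(g))+o(N^{-\nu}).\tag{3}$$
Here $g$ is any short sequence with $s(g)\sim1/N$. Section 2 shows that such sequences exist.

Our positive results cover both versions. Since the gaps are arbitrary sequences, (3) is uniform over $k_i\in[\delta N,N/\delta]$. With $E_i=A$ and $m_i=0$ it reads
$$\mu\big(A\cap\{\varphi_A\circ T_A^{i-1}=k_i,\ 1\le i\le d\}\big)=N^{-2}\iota^{\,d-1}e^{-\sum k_i/N}+o(N^{-d-1}),\tag{4}$$
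where $\iota=\mu(V[-g,0)\cap A\cap V(0,g])$ is the probability of an isolated hit.

Formula (1) is the special case $\iota\sim\theta^2\mu(A)$, and the more general form is needed. For example, take $A=B\cup T^{-1}B$ with $B$ a rare symbol of an i.i.d. process. Then $\theta=1/2$, but no hit is isolated, so (1) fails for $d=2$.

### 1.3. New results

Fix a measurable function $\xi$ on $X$ with values in any measurable space, and let $\mathcal F_I=\sigma(\xi\circ T^j:j\in I)$. Consider
$$|\mu(E\cap F)-\mu(E)\mu(F)|,\qquad E\in\mathcal F_{(-\infty,0]},\ F\in\mathcal F_{[n,\infty)}.$$
The coefficients $\alpha(n)$, $\phi(n)$ and $\psi(n)$ are the suprema of this quantity divided by $1$, $\mu(E)$ and $\mu(E)\mu(F)$, respectively.

A sequence of events $E$ is called:

- *local* if $E\in\mathcal F_{[-n,n]}$ for a short $n$;
- *$d$-local* if $\mu(\varphi_{E\triangle E'}\le N)=o(N^{-d})$ for some local $E'$;
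- *squeezed* if $E^-\subset E\subset E^+$ for local $E^\pm$ with $\mu(E^+\setminus E^-)=o(1/N)$.

A target $A\in\mathcal F_{[-n,n]}$ is local whenever $\mu(\varphi_A\le n)\to0$, because $1-S$ is subadditive. This is the condition under which [AS] prove the distributional limit. It holds in particular if $n\mu(A)\to0$.

**Theorem 1.** *Suppose that $\alpha(n)=o(n^{-d})$ or $\phi(n)=o(1/n)$. Then LLT($d$) holds whenever $A,E_0,\dots,E_d$ are $d$-local.*

In particular, if $\sum\alpha(n)<\infty$, every local target satisfies
$$\mu(A\cap\{\varphi_A=k\})\sim N^{-2}e^{-k/N}\qquad(k\asymp N).\tag{5}$$
Applying the mixing inequality directly would require $\alpha(n)=o(n^{-d-1})$. Lemma 8 gains one power of $n$, and no further gain is possible.

**Theorem 2.** *For each $d\ge1$ there is a stationary process on a countable alphabet with $\alpha(n)=O(n^{-d})$ and $\phi(n)=O(1/n)$, and there are targets $A\in\mathcal F_{\{0\}}$, with the following properties. The variables $\mu(A)\varphi_A$ converge in law to a standard exponential. For some $k\sim1/\mu(A)$, it never happens that $d$ consecutive return times all equal $k$. In particular LLT($d$) fails.*

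For slower mixing we can still bound the number of exceptions to (5).

**Theorem 3.** *Suppose that $\alpha(n)\to0$ and $A$ is local. For $\delta,\eta>0$ there are $c,C>0$ such that, for large $l$,*
$$\#\Big\{k\in[\delta N,N/\delta]:\big|N^2\mu(A\cap\{\varphi_A=k\})-e^{-k/N}\big|>\eta\Big\}\le C\big(N\alpha(\lfloor cN\rfloor)\big)^2.$$

So there are boundedly many exceptions if $\alpha(n)=O(1/n)$, and $o(N)$ exceptions if $\alpha(n)=o(n^{-1/2})$.

By a *Gibbs–Markov tower* we mean $\Delta=\{(y,j):y\in Y,\ 0\le j<R(y)\}$ with its usual tower map and invariant probability. The base map $T_Y$ is a probability-preserving Gibbs–Markov map as in [AD, AZ], and $R$ is integrable and constant on each partition element $Z$. We take $X$ to be the natural extension of $\Delta$, and let $\xi$ record the cell $Z\times\{j\}$. Such towers can mix arbitrarily slowly.

**Theorem 4.** *Consider a mixing Gibbs–Markov tower, and let $A,E_0,\dots,E_d$ be squeezed. Suppose that the entrance set $A\setminus TA$ is contained in some $Q\subset Y$ with $\mu(Q)=O(1/N)$ and $Q\in\mathcal F_{[0,n]}$, $n$ short. Then LLT($d$) holds, whatever $d$ and whatever the tail of $R$.*

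Let $\Phi$ preserve a probability $\lambda$ on a metric space $M$. We say it is *modelled by a Young tower* if it is a factor $\pi:X\to M$ of a mixing Gibbs–Markov tower with full branches, and the following holds for some $C$ and $q<1$. If $x,x'$ visit the same cells from the $j$th base visit before time $0$ to the $j$th base visit after time $0$, then $\operatorname{dist}(\pi x,\pi x')\le Cq^j$. This is the structure provided by [Y1, Y2].

A sequence of sets $E\subset M$ is *regular* if $\lambda\{z\in E:\operatorname{dist}(z,M\setminus E)\le r\}\le Cr^\chi$ for all $r>0$, with $C,\chi>0$ independent of $l$.

**Corollary 5.** *Take all $m_i=0$.*

*(a) If $\Phi$ is modelled by a Young tower with $\mu_Y(R>n)=O(n^{-b})$ and $b>d+1$, then LLT($d$) holds for all regular $A,E_0,\dots,E_d$.*

*(b) Let $\Phi(x)=x(1+2^\beta x^\beta)$ on $[0,\frac12]$ and $\Phi(x)=2x-1$ on $(\frac12,1]$, with any $0<\beta<1$, and take its absolutely continuous invariant probability [LSV]. Then LLT($d$) holds for every $d$ when $A$ and the $E_i$ are intervals bounded away from $0$. Moreover, (5) holds for $A=[0,a]$ as $a\to0$, with $N\asymp1/a$.*

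Part (a) applies, for every $d$, to balls with arbitrary centres for dispersing billiard maps and for volume-preserving $C^2$ Anosov diffeomorphisms. These systems have towers with exponential tails [Y1, Ch] and bounded invariant densities.

The last theorem is non-asymptotic. All constants in it are absolute.

**Theorem 6.** *There is $\varepsilon_0>0$ with the following property. Let $A\in\mathcal F_{[0,n]}$ have positive measure, let $g>n$, and suppose that*
$$\varepsilon:=\psi(g-n)+\mu(\varphi_A\le g)\le\varepsilon_0 .$$
*Then $\gamma=-\lim_k k^{-1}\log S(k)$ exists, is positive, and equals $s(2g)(1+O(\varepsilon))$. Moreover:*

*(a) For all $k>5g$,*
$$\mu(\varphi_A=k)=\gamma e^{-\gamma k+O(\varepsilon)},\qquad \mu(A\cap\{\varphi_A=k\})=\gamma^2e^{-\gamma k+O(\varepsilon)}.$$

*(b) Let $d\ge1$, $m_i\ge0$ and $E_i\in\mathcal F_{[0,m_i+n]}$. Suppose that $\mu(P_i(g))\ge\kappa\mu(E_i)>0$ for all $i$, and $\varepsilon\le\varepsilon_0\kappa^2$. Then for all $k_i>3g$,*
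$$\mu(W)=\exp\Big(-\gamma\sum_i k_i+O(d\varepsilon/\kappa^2)\Big)\prod_{i=0}^d\mu(P_i(g)).$$

Mixing Gibbs–Markov maps have $\psi(n)=O(q^n)$ [AD]. For all the targets in [AZ, Section 3] we may therefore take $g\asymp|\log\mu(A)|$ and $\varepsilon=O(\mu(A)|\log\mu(A)|)$.

For example, take the Gauss map, and let $A$ be the event that the first continued fraction digit is at least $l$. Let $E_0=X$, and let $E_i=I_{a_i}$ be the cylinder of a digit $a_i\ge l$. Since $\psi(1)<\infty$, we have $\mu(P_i(g))=\mu(E_i)(1+O(g/l))$. So the first $d$ digits $\ge l$ have spacings $k_i$ and values $a_i$ with Gauss measure
$$e^{O(d\log l/l)}\prod_{i=1}^d\mu(I_{a_i})e^{-\gamma k_i},\qquad \gamma=\frac{1+O(\log l/l)}{l\log2}.$$
This holds for all $d$ and all $k_i\ge C\log l$. In [AZ, Example 1.1], $d$ is fixed, $k_i\asymp l$, and there is no rate.

The hypotheses of [AZ, Theorem 2.5] contain the one-step local estimate, and I do not claim that they imply ours. Every system and target for which [AZ] verify them is covered by Theorems 1 and 6.

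## 2. An abstract criterion

We cut the time axis into separated blocks, as in [GS, AS]. Fix $\epsilon>0$ and put $h=\lfloor\epsilon N\rfloor$. There are two kinds of *blocks*.

- A *pin* is one of the events $T^{-t_i}P_i(h)$. Its *span* is $[t_i-h,t_i+m_i+h]\cap[0,t_d+m_d]$.
- A *free block* is an event $VJ$ or its complement, where $J\subset[0,O(N)]$ is an interval. Its span is $J$.

In the hitting version, $P_0(h)$ is counted as free rather than as a pin.

A *string* is a list $B_1,\dots,B_M$ of a fixed number of blocks, whose spans are in increasing order and at mutual distance at least $h$. We allow two types. The first type contains only blocks $VJ$ and their complements. The second type contains all the $T^{-t_i}P_i(h)$, together with some free blocks lying between them. Consider the condition
$$\mu\Big(\bigcap_jB_j\Big)=\prod_j\mu(B_j)+o\big(N^{-\#\text{pins}}\big).\tag{I}$$

A pin $P$ prescribes a hit adjacent to $h$ times without a hit. Therefore
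$$P,\ T^{-1}P,\ \dots,\ T^{-h}P\ \text{ are pairwise disjoint},\qquad\text{and so }\mu(P)=O(1/N).\tag{6}$$

**Proposition 7.** *If (I) holds for all $\epsilon>0$, all macroscopic gaps and all strings, then LLT($d$) holds.*

**Proof.** *Step 1. The exponential law.* This step uses only strings of the first type.

Since $s$ is nonincreasing with sum at most $1$, we have $s(k)\le1/(k+1)$. So every subsequence has a further subsequence along which $S(\lfloor tN\rfloor)$ converges, locally uniformly on $(0,\infty)$, to a continuous nonincreasing function $f$ with $f(1)=1/e$.

If $\epsilon<1/(2j)$, then $(0,N]$ contains $j$ intervals of length $h$ at mutual distance at least $h$. By (I), $f(1)\le f(\epsilon)^j$. Hence $f(0+)=1$.

Removing a window of length $h$ from an interval and applying (I) to the two remaining pieces gives
$$|f(a+\epsilon+b)-f(a)f(b)|\le1-f(\epsilon).$$
Letting $\epsilon\to0$ shows that $f$ is multiplicative, so $f(t)=e^{-t}$.

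As in [AZ], monotonicity now gives the local law for hitting times. Indeed,
$$\frac{S(k)-S(k+j)}j\le s(k)\le\frac{S(k-j)-S(k)}j,$$
and taking $j$ to be a small multiple of $N$ yields
$$Ns(\lfloor tN\rfloor)\to e^{-t}\quad\text{locally uniformly in }t>0.\tag{7}$$
A diagonal argument gives a short $g$ with $Ns(g)\to1$.

*Step 2. Cutting.* Fix any such $g$, and let $\epsilon$ be small. By (2) and (7), every pin satisfies
$$\mu(P_i(g))\le s(g),\qquad 0\le\mu(P_i(g))-\mu(P_i(h))\le2(s(g)-s(h))\le\frac{2\epsilon+o(1)}N.\tag{8}$$
In the hitting version we also have $0\le\mu(P_0(g))-\mu(P_0(h))\le\epsilon+o(1)$.

Write $a_i=t_i-k_i$, and let
$$U=\bigcap_{i=0}^dT^{-t_i}P_i(h)\ \cap\ \bigcap_{i=1}^dV[a_i+2h,t_i-2h].$$
Then $W\subset U$. By (I), Step 1 and (8),
$$\limsup N^\nu\Big|\mu(U)-e^{-\sum k_i/N}\prod_i\mu(P_i(g))\Big|\le C_d\,\epsilon .$$

On $U\setminus W$ there is a hit in one of the $2d$ windows $(a_i+h,a_i+2h)$ and $(t_i-2h,t_i-h)$. Put $h'=\lfloor\epsilon N/2\rfloor$. The event of a hit in a given window, together with the larger events $T^{-t_i}P_i(h')$, forms a string for the parameter $\epsilon/2$. Thus
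$$\mu(U\setminus W)\le2d\,(1-S(h))\prod_i\mu(P_i(h'))+o(N^{-\nu})\le(2d\epsilon+o(1))N^{-\nu}.$$
Letting $\epsilon\to0$ proves (3). ∎

## 3. Proofs of Theorems 1 and 3

For events with disjoint translates, the mixing inequality improves by a factor comparable to the number of translates.

**Lemma 8.** *Let $E\in\mathcal F_{(-\infty,t]}$ and $F\in\mathcal F_{[t+3m,\infty)}$. Suppose that the sets $T^{-j}E$, $0\le j<2m$, are pairwise disjoint, and likewise for $F$. Put $c(r)=\mu(E\cap T^{-r}F)-\mu(E)\mu(F)$. Then*
$$\Big(\sum_{r=0}^mc(r)^2\Big)^{1/2}\le\frac{16\,\alpha(m)}m .$$

**Proof.** For real $\omega$ put
$$f=\sum_{j=0}^{2m-1}e^{-\mathrm ij\omega}\,1_E\circ T^j,\qquad f'=\sum_{j=0}^{2m-1}e^{\mathrm ij\omega}\,1_F\circ T^j .$$
By disjointness, $|f|,|f'|\le1$. These functions are measurable for $\mathcal F_{(-\infty,t+2m]}$ and $\mathcal F_{[t+3m,\infty)}$, respectively.

Real functions with these properties have covariance at most $4\alpha(m)$ in absolute value [Ib]. Splitting into real and imaginary parts and using stationarity, we get
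$$\Big|\sum_{|r|<2m}(2m-|r|)\,c(r)e^{\mathrm ir\omega}\Big|=\Big|\int ff'\,d\mu-\int f\,d\mu\int f'\,d\mu\Big|\le16\alpha(m).$$
Parseval's identity finishes the proof. ∎

**Proof of Theorem 1.** We verify (I).

*Local events.* Suppose first that $A$ and all $E_i$ lie in $\mathcal F_{[-n,n]}$ with $n$ short. A block with span $J$ lies in $\mathcal F_{J+[-n,n]}$. Put $m=\lfloor h/4\rfloor$. For large $l$, these enlarged spans are at mutual distance at least $3m$.

Under the $\phi$-hypothesis, conditioning on the blocks from left to right gives
$$\mu\Big(\bigcap_jB_j\Big)=\prod_j\big(\mu(B_j)+O(\phi(m))\big).$$
Since $\phi(m)=o(1/N)$, this and (6) imply (I).

Under the $\alpha$-hypothesis, every sublist of a string factorises with error at most $M\alpha(m)=o(N^{-d})$. This proves (I) when there are at most $d$ pins.

If there are $d+1$ pins, then $B_1$ and $B_M$ are pins. By (6), Lemma 8 applies to $E=B_1$ and $F=B_2\cap\dots\cap B_M$. Hence
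$$\mu(E\cap F)=\mu(B_1)\Big(\prod_{j\ge2}\mu(B_j)+o(N^{-d})\Big)+O\Big(\frac{\alpha(m)}m\Big)=\prod_j\mu(B_j)+o(N^{-d-1}).$$

*Approximation.* Now let $A',E_i'$ be local approximations of the $d$-local events $A,E_i$. For each cluster, replace $E_i'$ by $E_i'\cap A'\cap T^{-m_i}A'$. Form primed blocks from these sets, keeping the same $N$. The argument above did not use the definition of $N$, so primed strings satisfy (I).

Let $\Omega$ be the event that the orbit meets $A\triangle A'$ or some $E_i\triangle E_i'$ during $[-CN,CN]$, where $C$ is a large constant. Then $\mu(\Omega)=o(N^{-d})$. Outside $\Omega$, each block and its first $h$ translates agree with their primed versions.

So $\mu(B_j)-\mu(B_j')=o(1/N)$ for every block. By (6), the primed and unprimed products in (I) differ by $o(N^{-\#\text{pins}})$.

The intersections $G=\bigcap B_j$ and $G'=\bigcap B_j'$ differ in measure by $o(1)$. If the string contains a pin, (6) gives the sharper bound
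$$h\,|\mu(G)-\mu(G')|=\Big|\mu\Big(\bigcup_{j=0}^{h-1}T^{-j}G\Big)-\mu\Big(\bigcup_{j=0}^{h-1}T^{-j}G'\Big)\Big|\le\mu(\Omega).$$
In that case $\mu(G)-\mu(G')=o(N^{-d-1})$. Thus (I) holds, and Proposition 7 applies. ∎

**Proof of Theorem 3.** Since $\alpha(n)\to0$, strings of the first type satisfy (I). Hence (7) holds.

Take $\epsilon$ small, $h=\lfloor\epsilon N\rfloor$ and $m=\lfloor h/7\rfloor$. Cover $[\delta N,N/\delta]$ by boundedly many intervals $[k_0,k_0+m]$ with $k_0$ in that range. For one such interval put $a=k_0-2h$ and
$$E=A\cap V(0,a],\qquad F=V[-h,0)\cap A,$$
$$E'=A\cap\{a<\varphi_A\le k_0+m-h\},\qquad F'=V[-2m,0)\cap A .$$
For $k\in[k_0,k_0+m]$, the event $W_k=A\cap\{\varphi_A=k\}$ satisfies
$$W_k\subset E\cap T^{-k}F\subset W_k\cup(E'\cap T^{-k}F').$$

For large $l$, Lemma 8 applies to the pairs $(E,T^{-k_0}F)$ and $(E',T^{-k_0}F')$. So both covariances are at most $\epsilon N^{-2}$ in absolute value, except for at most $C(N\alpha(m))^2$ values of $k$. For the remaining $k$,
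$$|\mu(W_k)-s(a)s(h)|\le(s(a)-s(k_0))\,s(2m)+2\epsilon N^{-2}.$$
By (7), $|N^2\mu(W_k)-e^{-k/N}|\le C'\epsilon$ for large $l$, with $C'$ absolute. Choose $\epsilon<\eta/C'$. ∎

## 4. Proof of Theorem 2

The construction adapts the thinning in [AZ, Proposition 2.4]. The new point is the control of the mixing coefficients.

Fix $k\ge2$, and let $U\subset\mathbb Z$ contain each integer independently with probability $1/k$. Form $U^*$ by deleting every $j\in U$ such that
$$U\cap[j-dk,j]=\{j-dk,\dots,j-k,j\}.$$
A given site is deleted with probability at most $k^{-d-1}$.

Suppose that $i$ and $i+k$ are consecutive points of $U^*$. A point $j\in U$ between them would have been deleted. That is impossible, because $i\in U\cap(j-k,j)$. So $i$ and $i+k$ are also consecutive in $U$. It follows that $U^*$ never has $d$ consecutive gaps equal to $k$, since the last endpoint would have been deleted.

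Let $U^+$ be obtained by applying the same deletion rule to $U\cap[1,\infty)$. It is independent of the past $U\cap(-\infty,0]$, and this past determines $U^*\cap(-\infty,0]$. The sets $U^+$ and $U^*$ always agree on $(dk,\infty)$. They agree on $[1,\infty)$ unless a site of $[1,dk]$ is deleted from $U$.

This exceptional event has probability at most $dk^{-d}$. It also forces $\sigma+k\in U\cap[1,\infty)$, where $\sigma=\max(U\cap(-\infty,0])$. So its conditional probability given the past is at most $1/k$.

Now take independent copies $U_l^*$ with $k=2^l$, $l\ge1$, and put $\xi_j=\{l:j\in U_l^*\}$. This is almost surely a finite set, so the alphabet is countable.

The sequence $(\xi_j)_{j\ge n}$ coincides with a sequence independent of the past, unless the exceptional event occurs for some $l$ with $d2^l\ge n$. Therefore
$$\alpha(n)\le2\sum_{l:\,d2^l\ge n}d\,2^{-ld}=O(n^{-d}),\qquad \phi(n)\le2\sum_{l:\,d2^l\ge n}2^{-l}=O(1/n).$$

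Let $A_l=\{l\in\xi_0\}$ and $k=2^l$. Then $\mu(A)\sim1/k$. For fixed $t$, the probability of a deletion in $[1,tk]$ tends to $0$. So $\varphi_A/k$ is asymptotically standard exponential, and $N\sim k$.

For every short $g$ we have $\iota\sim1/k$. With all $k_i=k$, the main term in (4) is therefore asymptotic to $e^{-d}N^{-d-1}$, while the left side is zero. ∎

## 5. Towers

### 5.1. Preliminaries

We identify events in $\mathcal F_{[0,\infty)}$ with subsets of $\Delta$, and write $\mathcal L$ for the transfer operator of $(\Delta,\mu)$. The *duration* $|Z|$ of a $T_Y$-cylinder $Z$ is the sum of the values of $R$ on its symbols.

For $K\ge1$ and $q<1$, let $\mathcal K$ be the set of functions $f:\Delta\to[0,K]$ whose oscillation on $Z\times\{i\}$ is at most $Kq^j$ whenever $Z$ has rank $j\ge1$. This set is convex. It is precompact in $L^1$, because for each $j$ finitely many of the sets $Z\times\{i\}$ carry nearly all the mass.

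We use the standard Gibbs–Markov estimates ([AD], [AZ, Section 5]). For suitable $K$ and $q$, every cylinder $Z$ of rank $j\ge1$ has these two properties:

- $\mu(Z)\le Kq^j$;
- the image of $\mu_Z$ under $T^{|Z|}$ has a density $u_Z\in\mathcal K$, supported on $Y$.

Let $\mathcal U$ be the set of countable convex combinations of the $u_Z$. Then
$$\mathcal L^n\mathcal U\subset\mathcal K\quad\text{for all }n\ge0.\tag{9}$$
Indeed, on $Y$ we have $\mathcal L^nu_Z=\sum\mu_Z(Z')u_{Z'}$, summed over the disjoint cylinders $Z'$ that extend $Z$ and have duration $|Z|+n$. On level $i$, $\mathcal L^nu_Z(y,i)$ equals $\mathcal L^{n-i}u_Z(y,0)$ if $i\le n$, and is zero otherwise.

We also use the following renewal property.

**(R)** *Let $G\in\mathcal F_{[a,b]}$, and let $\sigma$ be the first time after $b$ at which the orbit is in $Y$. Conditionally on $G\cap\{\sigma=t\}$, the position in $\Delta$ at time $t$ has a density in $\mathcal U$.*

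To see this, decompose according to the last base visit at or before time $a$, and according to the symbols read from then until time $t$. This writes $G\cap\{\sigma=t\}$ as a disjoint union of sets $T^{-(t-|Z|)}Z$.

**Lemma 9.** *For a mixing tower there is a sequence $\rho(n)\downarrow0$ such that, for all $u\in\mathcal U$ and $H\in\mathcal F_{[n,\infty)}$,*
$$\Big|\int_Hu\,d\mu-\mu(H)\Big|\le\rho(n).$$
*If also $H\subset T^{-t}Q$, where $t\ge n$, $Q\subset Y$ and $Q\in\mathcal F_{[0,\infty)}$, then the bound improves to $\rho(n)\mu(Q)$.*

**Proof.** Let $u_i\in\mathcal U$ and $n_i\to\infty$. By (9), we may pass to a subsequence along which $u_i\to u$ and $\mathcal L^{n_i}u_i\to v$ in $L^1$. Then $\mathcal L^{n_i}u\to v$, and mixing forces $v=1$. Hence $\sup_{u\in\mathcal U}\|\mathcal L^nu-1\|_1\to0$, which proves the first bound.

For the second bound, the case $n=0$ follows from (9), so let $n\ge1$. Put $n'=\lfloor n/2\rfloor$, $f=|\mathcal L^{n'}u-1|\in\mathcal K$, and $r=t-n'\ge n/2$. The quantity to be bounded is at most $\int_{T^{-r}Q}f\,d\mu$.

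The set $T^{-r}Y$ is a disjoint union of sets $C=Z\times\{i\}$ with $|Z|=r+i$. The rank of $Z$ is the number $v_r$ of base visits at times $1,\dots,r$. On each such set,
$$\mu(C\cap T^{-r}Q)\le K\mu(C)\mu(Q),\qquad \sup_Cf\le\frac1{\mu(C)}\int_Cf\,d\mu+Kq^{v_r}.$$
Summing over $C$ gives
$$\int_{T^{-r}Q}f\,d\mu\le K\mu(Q)\Big(\|f\|_1+K\int q^{v_r}\,d\mu\Big).$$
The bracket tends to $0$ uniformly as $n\to\infty$, because $v_r\uparrow\infty$ almost everywhere. ∎

### 5.2. Proof of Theorem 4

We verify (I). Give pins the weight $w=1/N$, and free blocks the weight $w=1$.

*Step 1. Squeezing the blocks.* Let $D=A^+\setminus A^-$, and define $V^\pm$ using the targets $A^\pm$. Then $V^+J\subset VJ\subset V^-J$, and $\mu(V^-J\setminus V^+J)=O(N\mu(D))=o(1)$. This handles the free blocks.

For a cluster we may assume that $E_i^-\subset A^-\cap T^{-m_i}A^-$. Squeeze $P_i(h)$ between the set built from $E_i^-$ and $V^+$, and the set built from $E_i^+$ and $V^-$. If $i\ge1$, intersect the larger set with $Q$. This is allowed because $P_i(h)\subset A\setminus TA$.

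These two sets differ by measure $o(1/N)$. Indeed,
$$\mu\big(A^-\cap V^-(0,h]\setminus V^+(0,h]\big)\le\sum_{j\ge1}\mu\big(T^jA^-\cap V^-(-j,0)\cap D\big)\le\mu(D),$$
since the events in the sum are disjoint. The same bound holds backwards in time.

So each block $B$ lies between sets $B^\pm$ with $\mu(B^+\setminus B^-)=o(w)$, and these sets are measurable with respect to a short enlargement of the span. It suffices to apply the following claim to the $B_j^+$ and to the $B_j^-$.

*Claim.* Let $B_j\in\mathcal F_{I_j}$, $1\le j\le M$, where the finite intervals $I_j$ are in increasing order and at mutual distance at least $cN$ for some $c>0$. Let $w_j\in\{1,1/N\}$. Whenever $w_j=1/N$, assume that:

- $B_j$ is contained in a pin, up to a set of measure $o(1/N)$;
- if $j\ge2$, then $B_j\subset T^{-t}Q$ for some $t\in I_j$.

Then $\mu(\bigcap B_j)=\prod\mu(B_j)+o(\prod w_j)$.

*Step 2. Proof of the claim.* We use induction on $M$. The case $M=1$ is trivial. Put $b=\max I_{M-1}$ and $r=\lfloor cN/2\rfloor$. Let $\Lambda$ be the event that there is no base visit in $(b,b+r]$. We first show that
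$$\mu(B_{M-1}\cap\Lambda)=o(w_{M-1}).\tag{10}$$

This is clear if $w_{M-1}=1$. If $P$ is a pin, then by (6) the sets $T^{-j}(P\cap\Lambda)$ with $0\le j<\min(h,r/2)$ are disjoint. They all lie in the event that there is no base visit in $(b+r/2,b+r]$, which has measure $o(1)$. Hence $\mu(P\cap\Lambda)=o(1/N)$, and (10) follows.

Let $G=B_1\cap\dots\cap B_{M-1}$ and $w=w_1\cdots w_{M-1}$. Apply the induction hypothesis to this list, and to the same list with $B_{M-1}\cap\Lambda$ as its last entry. This gives
$$\mu(G)=\prod_{j<M}\mu(B_j)+o(w)=O(w),\qquad\mu(G\cap\Lambda)=o(w).$$

On $G\setminus\Lambda$, the time $\sigma$ in (R) is at most $b+r$. Also $B_M\in\mathcal F_{[b+2r,\infty)}$. By (R), Lemma 9 and $\mu(Q)=O(1/N)$,
$$\big|\mu((G\setminus\Lambda)\cap B_M)-\mu(G\setminus\Lambda)\mu(B_M)\big|\le\rho(r)\,\mu(G)\,O(w_M)=o(ww_M).$$

It remains to show that $\mu(G\cap\Lambda\cap B_M)=o(ww_M)$. This is immediate if $w_M=1$. Otherwise $B_M\subset T^{-t}Q$ forces $\sigma\le t$. Summing over the values $\sigma\in(b+r,t]$, and using (R) and (9), we get
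$$\mu(G\cap\Lambda\cap B_M)\le K\mu(G\cap\Lambda)\mu(Q)=o(w/N).$$
This proves the claim, and with it the theorem. ∎

### 5.3. Proof of Corollary 5

**(a)** Young [Y2] proves that, under the stated tail bound, $\|\mathcal L^nu-\int u\,d\mu\|_1=O(n^{1-b})$ for bounded $u$ that are Lipschitz in the symbolic metric. By the uniform boundedness principle, this is uniform over $\mathcal U$. Apply (R) to events determined by times up to $0$, and split according to whether $\sigma\le n/2$. This gives
$$\alpha(n)\le\mu(\varphi_Y>n/2)+O(n^{1-b})=O(n^{1-b})=o(n^{-d}).$$

By Theorem 1, it remains to show that $\pi^{-1}E$ is $d$-local when $E$ is regular. Put $j=\lceil\log^2N\rceil$, $L=\lceil N^{1-\epsilon}\rceil$ and $n=(j+1)L$, so that $n$ is short. Let $E'$ be the union of the atoms of $\mathcal F_{[-n,n]}$ contained in $\pi^{-1}E$. Let $\Gamma$ be the event that each of $[-n,0)$ and $(0,n]$ contains at least $j$ base visits.

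A point of $\Gamma\cap\pi^{-1}E\setminus E'$ projects to within $Cq^j$ of $M\setminus E$. So this set has measure $O(q^{\chi j})$, which is smaller than every power of $1/N$.

If the orbit meets $\Gamma^c$ during $[1,N]$, then an excursion of length greater than $L$ meets $[-n,N+n]$. This has probability $O(L^{1-b}+NL^{-b})$. Since $b>d+1$, this is $o(N^{-d})$ for small $\epsilon$.

**(b)** Let $x_0=\frac12$, and let $x_{j+1}$ be the left preimage of $x_j$. We use the following standard facts [LSV, Y2, Ry].

- The map $\Phi$ is mixing, and $x_j\asymp j^{-1/\beta}$.
- For fixed $J$, the first return map to $Y=(x_J,1]$ is a mixing Gibbs–Markov map whose cylinders are intervals. Its invariant density is bounded above and below.
- This return map has exponential decay of correlations for $BV$ against $L^1$. In particular, for intervals $I\subset Y$,
$$\mu_Y(I\cap T_Y^{-j}I)\le\mu_Y(I)^2+Cq^j\mu_Y(I).$$

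The first return tower has the same natural extension as $\Phi$, so it is mixing.

*The time scale.* By the last inequality, the number of visits to $I$ in $M$ steps of $T_Y$ has variance at most a constant times its mean. Chebyshev's inequality bounds the $\mu_Y$-probability of no visit by $C/(M\mu(I))$. The duration of these $M$ steps has mean $O(M)$. By (R), the first entrance to $Y$ under $\mu$ has density at most $K$.

Taking $M$ to be a large multiple of $1/\mu(I)$ and using Markov's inequality, we get $\mu(\varphi_I>C'/\mu(I))\le1/e$ for a large constant $C'$. Thus
$$\mu(I)=O(1/N)\quad\text{for every interval }I\subset A\cap Y.\tag{11}$$

*Intervals in $Y$ are squeezed.* Let $Z$ be a cylinder of rank $j$, and let $Z_*$ be its symbol with the largest value of $R$. The Gibbs–Markov estimates give
$$|Z|\,\mu(Z)\le Cjq^j\,R(Z_*)\mu(Z_*).$$
If $|Z|$ is large, then $j$ or $R(Z_*)$ is large. Since $R$ is integrable, the right side tends to $0$ as $|Z|\to\infty$.

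The atoms of $\mathcal F_{[0,n]}$ in $Y$ are cylinders of duration greater than $n$. So they have measure $o(1/n)$, uniformly. For a suitable short $n$ this is $o(1/N)$. These atoms are intervals, so at most two of them straddle the endpoints of a given interval. Hence intervals in $Y$ are squeezed by $\mathcal F_{[0,n]}$-measurable subsets of $Y$.

For intervals bounded away from $0$, choose $J$ so that they lie in $Y$. By (11), Theorem 4 applies with $Q=A^+$.

*The neutral point.* Let $A=[0,a]$ and $Y=(\frac12,1]$. Replace $A$ by $\tilde A=\Phi^{-1}A$, which changes neither $N$ nor (5). Every entrance to $\tilde A$ occurs in $I=(\frac12,\frac{1+a}2]\subset\tilde A$. Hence
$$\mu(\varphi_{\tilde A}\le k)\le\mu(A)+k\mu(I).$$
Together with (11), this gives $N\asymp1/a$.

If $a\in(x_{j+1},x_j]$, then $j\asymp a^{-\beta}$ is short. The set $[0,x_{j+1}]$ is the local event of no base visit in $[0,j+1]$. The set $(x_{j+1},a]$ is the event that the first base visit occurs at time $j+1$ and lies in a certain interval. So $A$ and $\tilde A$ are squeezed, and Theorem 4 applies with $Q=I^+$. ∎

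## 6. Proof of Theorem 6

Put $\eta=1-S(g)\in(0,\varepsilon]$ and $\mathcal G_I=\mathcal F_{I+[0,n]}$. Events in $\mathcal G_{(-\infty,t]}$ and $\mathcal G_{[t+g,\infty)}$ are independent up to a factor in $[1-\varepsilon,1+\varepsilon]$.

For $E\in\mathcal G_{(-\infty,0]}$ and $F\in\mathcal G_{[0,\infty)}$ write
$$u(k)=\mu(E\cap V(0,k]),\qquad v(k)=\mu(V[-k,0)\cap F),\qquad w(k)=\mu(E\cap V(0,k)\cap T^{-k}F).$$

We need two inequalities. First, for $k\ge g$,
$$0\le u(k)-u(k+g)\le2\eta\,u(k-g),\tag{12}$$
and likewise for $v$. Indeed, the difference is at most the probability that $E\cap V(0,k-g]$ occurs together with a hit in $(k,k+g]$.

Second, for $a,b\ge g$,
$$|w(a+g+b+1)-u(a)v(b)|\le5\varepsilon\,u(a-g)v(b-g).\tag{13}$$
To prove this, drop the condition on the window $(a,a+g]$. The resulting event has measure within $\varepsilon u(a)v(b)$ of $u(a)v(b)$. To bound the part of it with a hit in the window, also drop $g$ sites on each side of the window. That part has measure at most $(1+\varepsilon)^2u(a-g)\,\eta\,v(b-g)$.

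*Step 1. The survival function.* For all $k\ge0$,
$$S(k+g)\ge(1-4\eta)S(k),\qquad S(k+2g)\le(1-\eta/2)S(k).\tag{14}$$
For $k<g$, the first inequality follows from $S(k)-S(k+g)\le\eta$ and $S(k)\ge1-\eta$. For $k\ge g$ it follows by induction from (12) with $E=X$, provided $\eta\le1/8$. The second inequality follows by considering a hit in $(k+g,k+2g]$.

So changing the argument of $S$ by $O(g)$ changes $\log S$ by $O(\varepsilon)$. Now (13), with $E=F=X$ and arguments $a+g$ and $b+g$, gives
$$|\log S(a+b)-\log S(a)-\log S(b)|\le C\varepsilon\qquad(a,b\ge0).$$
By Fekete's lemma, $\gamma$ exists. Iterating gives $|\log S(jk)-j\log S(k)|\le Cj\varepsilon$. Dividing by $j$ and letting $j\to\infty$, and also using (14), we obtain
$$S(k)=e^{-\gamma k+O(\varepsilon)}\quad(k\ge0),\qquad \eta/4\le\gamma g\le C\eta.\tag{15}$$

*Step 2. One gap between an arbitrary past and an arbitrary future.* We have
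$$u(k)=e^{-\gamma k}\big(u(g)+O(\varepsilon)\mu(E)\big)\qquad(k\ge g).\tag{16}$$
For $k\ge3g$, this follows from (15) and from (13) with $F=X$ and $a=g$. For $g\le k\le3g$, it follows from (12).

The same holds for $v$. In particular $v(k)\le Ce^{-\gamma k}\mu(F)$ for all $k\ge0$. Applying (13) once more with $a=g$ gives
$$w(k)=e^{-\gamma k}\big(u(g)v(g)+O(\varepsilon)\mu(E)\mu(F)\big)\qquad(k>3g).\tag{17}$$

*Step 3. Part (a).* Take $E=T^g(A\cap V(0,g])$ and $F=T^{-g}(V[-g,0)\cap A)$. Then
$$u(k)=v(k)=s(g+k),\qquad w(k)=\mu(A\cap\{\varphi_A=k+2g\}).$$
By the monotonicity of $s$ and (15), $\mu(E)=\mu(F)=s(g)\le\eta/g\le4\gamma$. Summing (16) over $k\ge g$ gives
$$S(2g)=\frac{e^{-\gamma g}}{1-e^{-\gamma}}\big(s(2g)+O(\varepsilon\gamma)\big).$$
Hence $s(2g)=\gamma(1+O(\varepsilon))$. Substituting this into (16) and (17) proves (a).

*Step 4. Part (b).* Let $G_j$ be the event $W$ formed from $E_0,\dots,E_j$ and $k_1,\dots,k_j$. Put
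$$x_j=\mu(G_j),\qquad y_j=\mu\big(G_j\cap V(t_j+m_j,t_j+m_j+g]\big).$$
Then $y_0=\mu(P_0(g))\ge\kappa x_0$.

Suppose that $y_{j-1}\ge\kappa x_{j-1}/2$. Apply (17) with $E=T^{t_{j-1}+m_{j-1}}G_{j-1}$ and $F=E_j$. This gives
$$x_j=e^{-\gamma k_j}\,y_{j-1}\,\mu(V[-g,0)\cap E_j)\,\big(1+O(\varepsilon/\kappa^2)\big).$$
If $j<d$, apply it also with $F=E_j\cap V(m_j,m_j+g]$. This gives
$$y_j=e^{-\gamma k_j}\,y_{j-1}\,\mu(P_j(g))\,\big(1+O(\varepsilon/\kappa^2)\big).$$
The constants do not depend on $j$. For small $\varepsilon_0$, these two formulas imply $y_j\ge\kappa x_j/2$, so the induction continues. Multiplying the formulas for $y_1,\dots,y_{d-1}$ and $x_d=\mu(W)$ proves (b). ∎

## References

[AAG] M. Abadi, V. Amorim, S. Gallo, *Potential well in Poincaré recurrence*, arXiv:2101.12381.

[AD] J. Aaronson, M. Denker, *Local limit theorems for partial sums of stationary sequences generated by Gibbs–Markov maps*, Stoch. Dyn. 1 (2001).

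[AS] M. Abadi, B. Saussol, *Hitting and returning into rare events for all alpha-mixing processes*, arXiv:1003.4856.

[Au] M. Auer, *Local limit theorems for hitting and return times*, Master's thesis, Universität Wien, 2020.

[AZ] M. Auer, R. Zweimüller, *Local limit theorems for hitting times and return times of small sets*, arXiv:2312.14581.

[CC] J.-R. Chazottes, P. Collet, *Poisson approximation for the number of visits to balls in non-uniformly hyperbolic dynamical systems*, Ergodic Theory Dynam. Systems 33 (2013).

[Ch] N. Chernov, *Decay of correlations and dispersing billiards*, J. Stat. Phys. 94 (1999).

[FFTV] A. C. M. Freitas, J. M. Freitas, M. Todd, S. Vaienti, *Rare events for the Manneville–Pomeau map*, Stochastic Process. Appl. 126 (2016).

[GS] A. Galves, B. Schmitt, *Inequalities for hitting times in mixing dynamical systems*, Random Comput. Dynam. 5 (1997).

[HW] N. Haydn, K. Wasilewska, *Limiting distribution and error terms for the number of visits to balls in non-uniformly hyperbolic dynamical systems*, arXiv:1402.2990.

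[Ib] I. A. Ibragimov, *Some limit theorems for stationary processes*, Theory Probab. Appl. 7 (1962).

[Ke] G. Keller, *Rare events, exponential hitting times and extremal indices via spectral perturbation*, arXiv:1202.3900.

[LSV] C. Liverani, B. Saussol, S. Vaienti, *A probabilistic approach to intermittency*, Ergodic Theory Dynam. Systems 19 (1999).

[Ma] N. M. Markovich, *Modeling clusters of extreme values*, Extremes 17 (2014); erratum, 19 (2016).

[Ry] M. Rychlik, *Bounded variation and invariant measures*, Studia Math. 76 (1983).

[Y1] L.-S. Young, *Statistical properties of dynamical systems with some hyperbolicity*, Ann. of Math. 147 (1998).

[Y2] L.-S. Young, *Recurrence times and rates of mixing*, Israel J. Math. 110 (1999).

[Zw] R. Zweimüller, *Hitting-time limits for some exceptional rare events of ergodic maps*, arXiv:1710.02830.
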